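\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{counterexample}[theorem]{Counterexample}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cof}{\operatorname{cof}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\nwd}{\mathrm{NWD}}
\newcommand{\cat}{{}^\frown}
\newcommand{\re}{\mathbin{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Meager Covers Yielding Nowhere Dense Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda$ be an infinite cardinal. We show in ZFC that the meager ideal and the nowhere dense ideal of ${}^\omega\lambda$ have the same cofinality. This answers a question of Brian. We identify the common value, and we prove the same equality for ${}^\kappa\lambda$ when $\kappa\le\lambda$ is regular and $\lambda^{<\kappa}=\lambda$. We also answer a question of Brendle about dominating numbers, and we give a partial answer to his question about the cofinality of the meager ideal of ${}^\kappa 2$ when $2^{<\kappa}>\kappa$.
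\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kappa$ is an infinite regular cardinal and $\lambda\ge\kappa$ is a cardinal. Let $T:={}^{<\kappa}\lambda$. We refer to elements of $T$ as \emph{words} and to elements of $\lambda$ as \emph{letters}. We write $|s|$ for the length of $s$, and $s\sqsubseteq t$ when $s$ is an initial segment of $t$.

The space ${}^\kappa\lambda$ has as basic open sets the cones $[s]:=\{x: s\sqsubseteq x\}$ for $s\in T$, and ${}^\kappa2$ is topologized in the same way. A subset of one of these spaces is \emph{meager} iff it is a union of $\kappa$ nowhere dense sets. The ideals of meager and of nowhere dense subsets of a space $X$ are $\M(X)$ and $\nwd(X)$, and $\M:=\M({}^\omega\omega)$. For a partial order $P$, $\cof(P)$ is the least size of a cofinal subset. Ideals are ordered by inclusion. Powers such as $P^\lambda$ and ${}^\lambda\kappa$ are ordered coordinatewise.

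Call $h:T\to T$ an \emph{escape function} for $N\subseteq{}^\kappa\lambda$ iff $[s\cat h(s)]\cap N=\emptyset$ for every $s\in T$. The largest set for which $h$ is an escape function is
$$N_h:={}^\kappa\lambda\setminus\bigcup_{s\in T}[s\cat h(s)].$$
A set is nowhere dense exactly when it has an escape function, so we have the following.

\begin{fact}\label{escape}
$\cof(\nwd({}^\kappa\lambda))$ is the least size of a family of functions which contains an escape function for every nowhere dense set.
\end{fact}

We also need two standard facts about cardinals.

\begin{fact}\label{cardinals}
\begin{itemize}
\item[1)] The cardinal $\cof({}^\lambda\kappa)$ has cofinality greater than $\lambda$.
\item[2)] If $\nu<\lambda^{+\omega}$ is infinite, then $\cof([\nu]^{\le\lambda})\le\nu$.
\end{itemize}
\end{fact}

For 1), suppose $D_i\subseteq{}^{\lambda\times\lambda}\kappa$ has size less than $\cof({}^\lambda\kappa)$ for each $i<\lambda$. Choose $f$ so that $f(i,\cdot)$ is not below $g(i,\cdot)$ for any $g\in D_i$. Then $f$ shows that $\bigcup_iD_i$ is not cofinal. Item 2) is trivial for $\nu\le\lambda$, and follows for $\nu=\lambda^{+n}$ by induction on $n$.

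Brian \cite{Brian} computed the additivity, covering number and uniformity of the meager ideal of every completely metrizable space without isolated points. For the remaining invariant he obtained the bounds
$$\lambda^+,\ \cof([\lambda]^\omega),\ \cof(\M)\ \le\ \cof(\M({}^\omega\lambda))\ \le\ \cof(\nwd({}^\omega\lambda))\ \le\ 2^\lambda.$$
His main question \cite[Question 4.1]{Brian} is whether the two cofinalities in the middle are always equal. Fremlin \cite{Fremlin} had proved this for $\lambda=\omega$, and Brian left it open for uncountable $\lambda$, even for $\lambda=\omega_1$. The case $\kappa=\omega$ of our first theorem settles the question, and our second theorem gives the value.

\begin{theorem*}[A]
If $\lambda^{<\kappa}=\lambda$, then $\cof(\M({}^\kappa\lambda))=\cof(\nwd({}^\kappa\lambda))$.
\end{theorem*}

\begin{theorem*}[B]
Let $\lambda$ be an infinite cardinal.
\begin{itemize}
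\item[1)] $\cof(\M({}^\omega\lambda))=\cof(\nwd({}^\omega\omega)^\lambda)$.
\item[2)] If $\cof(\M)<\lambda^{+\omega}$, then this cardinal is $\max\{\cof(\M),\cof({}^\lambda\omega)\}$.
\end{itemize}
\end{theorem*}

The proof of Theorem (A) resembles an argument of Hathaway \cite[Lemma 2.1]{Hathaway}. He codes a set by a function on ${}^\omega\lambda$, so that a bound for the function provides a guess at the set at each node of ${}^{<\omega}\lambda$. Some guess is right, since otherwise the errors could be joined into a branch on which the bound fails. Our proof has a similar shape, with a meager cover in place of the bound.

Brendle \cite[Question 11]{Brendle} asked whether $\cof(\M({}^\kappa2))<2^{2^{<\kappa}}$ is consistent for an uncountable $\kappa$ with $2^{<\kappa}>\kappa$. He ruled this out when $\lambda:=2^{<\kappa}$ is at least $\kappa^{++}$ and there is an almost disjoint family of $2^\lambda$ functions from $\lambda$ to $\lambda$ \cite[Theorem 6]{Brendle}. As he notes, such a family need not exist, even in simple forcing extensions. We do not settle his question in full, but we prove the following without such a family.

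\begin{theorem*}[C]
Let $\kappa$ be uncountable and suppose $\lambda=2^{<\kappa}\ge\kappa^{++}$. If
\begin{itemize}
\item[1)] $2^\lambda<\lambda^{+\omega}$, or
\item[2)] there is no inner model with a measurable cardinal,
\end{itemize}
then $\cof(\M({}^\kappa2))=2^\lambda$.
\end{theorem*}

Theorems (B) and (C) use a lemma on dominating numbers, which also gives a positive answer to \cite[Question 14]{Brendle}. At the end we show that ZFC does not prove the equality of Theorem (A) for all completely metrizable spaces.

\section{Meager Subsets of ${}^\kappa\lambda$}

In this section $\lambda^{<\kappa}=\lambda$. Enumerate $T$ without repetitions as $\la u_a:0<a<\lambda\ra$. Thus each nonzero letter names a word, and the letter $0$ is held in reserve. Given $k:T\to T$ and $\sigma\in T$, define $k^\sigma:T\to T$ by
$$k^\sigma(u_a):=k(\sigma\cat\la a\ra).$$
This is the guess that $k$ makes at the node $\sigma$.

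Brendle \cite[Theorem 1]{Brendle} used a related construction to recover from a meager set a bound for a function from $\lambda$ to $\kappa$. We have to recover entire words, and we have no control over their lengths. For that reason the set $N^*$ below keeps testing each letter at every later position.

\begin{lemma}\label{key}
For each nowhere dense $N\subseteq{}^\kappa\lambda$ there is a nowhere dense $N^*\subseteq{}^\kappa\lambda$ with the following property. If $k_\xi:T\to T$ for $\xi<\kappa$ and
$$N^*\subseteq\bigcup_{\xi<\kappa}N_{k_\xi},$$
then $k_\xi^\sigma$ is an escape function for $N$ for some $\xi<\kappa$ and $\sigma\in T$.
\end{lemma}

\begin{proof}
For $j<|s|$, let $s_{>j}$ be the word with $s=(s\re(j+1))\cat s_{>j}$. For each $s\in T$ choose a word $h(s)$ which begins with $0$ and satisfies
\begin{equation}\label{test}
[u_{s(j)}\cat s_{>j}\cat h(s)]\cap N=\emptyset
\quad\text{for all } j<|s| \text{ with } s(j)\ne0.
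\end{equation}
To do so, start with $\la0\ra$ and meet the requirements one at a time, taking unions at limit steps. Each requirement can be met because $N$ is nowhere dense, and it stays met when the word is extended. There are fewer than $\kappa$ requirements, so the result has length less than $\kappa$. Put $N^*:=N_h$.

Let $\la k_\xi:\xi<\kappa\ra$ be given, and suppose that no $k_\xi^\sigma$ is an escape function for $N$. We will find a point of $N^*$ which lies in no $N_{k_\xi}$. Call a word $\sigma$ \emph{clean} iff for each $i<|\sigma|$, the word $(\sigma\re i)\cat h(\sigma\re i)$ is incomparable with $\sigma$. We build an increasing sequence $\la\sigma_\xi:\xi<\kappa\ra$ of clean words such that
$$[\sigma_{\xi+1}]\cap N_{k_\xi}=\emptyset.$$
Let $\sigma_0$ be empty. At a limit stage take the union, which is clean and has length less than $\kappa$.

Suppose $\sigma:=\sigma_\xi$ has been defined, and let $j:=|\sigma|$. The guess $k_\xi^\sigma$ is wrong somewhere, so there is a letter $a\ne0$ such that the word $w:=k_\xi(\sigma\cat\la a\ra)$ satisfies
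\begin{equation}\label{error}
[u_a\cat w]\cap N\ne\emptyset.
\end{equation}
Let $t:=\sigma\cat\la a\ra\cat w$. By the definition of $w$, the cone $[t]$ misses $N_{k_\xi}$. For $i\le|t|$ let $v_i:=(t\re i)\cat h(t\re i)$. We claim that no $v_i$ is an initial segment of $t$.
\begin{itemize}
\item If $i<j$, this holds because $\sigma$ is clean.
\item If $i=j$, then $v_i(j)=0\ne a=t(j)$.
\item If $i>j$, let $s:=t\re i$, so that $s(j)=a$. If $v_i\sqsubseteq t$, then $s_{>j}\cat h(s)\sqsubseteq w$, and (\ref{test}) contradicts (\ref{error}).
\end{itemize}
So each $v_i$ is either incomparable with $t$ or a proper extension of $t$. There are fewer than $\kappa$ words $v_i$, and $\kappa\le\lambda$. Hence there is a letter $b$ which differs from $v_i(|t|)$ for every $v_i$ extending $t$. The word $\sigma_{\xi+1}:=t\cat\la b\ra$ is clean, and its cone misses $N_{k_\xi}$.

Let $x:=\bigcup_{\xi<\kappa}\sigma_\xi\in{}^\kappa\lambda$. Since every $\sigma_\xi$ is clean, no word $s\cat h(s)$ is an initial segment of $x$. Thus $x\in N^*$, while $x\notin N_{k_\xi}$ for all $\xi$.
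\end{proof}

The inequalities in the next lemma are not new; see \cite[Theorem 4.2]{Brian} and \cite[Corollary 2]{Brendle} for the cases treated there. We include the short proofs.

\begin{lemma}\label{easy}
Both $\cof(\M({}^\kappa\lambda))$ and $\cof({}^\lambda\kappa)$ are at most $\cof(\nwd({}^\kappa\lambda))$.
\end{lemma}

\begin{proof}
For $F\subseteq{}^\kappa\lambda$ and $a<\lambda$, let $F^a:=\{x:\la a\ra\cat x\in F\}$. The set $F$ is nowhere dense iff every $F^a$ is, and the sets $F^a$ may be prescribed freely. Let $\mathcal F$ be cofinal in $\nwd({}^\kappa\lambda)$. Then the sets $\bigcup_{a<\kappa}F^a$, for $F\in\mathcal F$, are cofinal in $\M({}^\kappa\lambda)$.

For $\xi<\kappa$, let $E_\xi$ be the set of $x$ such that $x(i)=0$ for all $i\ge\xi$. These sets are nowhere dense, they increase with $\xi$, and their union is dense. So for $F\in\mathcal F$ and $a<\lambda$ there is a least $g_F(a)<\kappa$ with $E_{g_F(a)}\not\subseteq F^a$. Given $f\in{}^\lambda\kappa$, some $F\in\mathcal F$ satisfies $E_{f(a)}\subseteq F^a$ for all $a$, and then $f\le g_F$.
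\end{proof}

The first theorem now follows by counting the guesses.

\begin{theorem*}[A]
If $\lambda^{<\kappa}=\lambda$, then $\cof(\M({}^\kappa\lambda))=\cof(\nwd({}^\kappa\lambda))$.
\end{theorem*}

\begin{proof}
Let $\mathcal C$ be cofinal in $\M({}^\kappa\lambda)$. For each $E\in\mathcal C$, fix functions $\la k_{E,\xi}:\xi<\kappa\ra$ with $E\subseteq\bigcup_\xi N_{k_{E,\xi}}$. If $N$ is nowhere dense, then $N^*$ is contained in some $E\in\mathcal C$. By Lemma~\ref{key}, some $k_{E,\xi}^\sigma$ is an escape function for $N$. There are at most $|\mathcal C|\cdot\lambda$ such functions, so Fact~\ref{escape} gives
$$\cof(\nwd({}^\kappa\lambda))\le\cof(\M({}^\kappa\lambda))\cdot\lambda.$$
The left side is greater than $\lambda$, by Lemma~\ref{easy} and Fact~\ref{cardinals}. So the factor $\lambda$ can be dropped. The reverse inequality is in Lemma~\ref{easy}.
\end{proof}

\section{Functions from $\lambda$ to $\kappa$}

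In this section we make no assumption about $\lambda^{<\kappa}$. The induction below is in the spirit of Mycielski's construction of closed discrete subsets of ${}^\lambda\omega$ \cite{Mycielski}. Families like the one in Lemma~\ref{slalom} are studied by Matet, P\'ean and Shelah \cite{MPS}, and we make no claim of priority for these two lemmas.

\begin{lemma}\label{unbounded}
There are a set $I$ of size at most $\lambda$ and functions $e_\alpha:I\to\kappa$, for $\alpha<\lambda$, such that for each $Y\subseteq\lambda$ of size $\kappa$ there is an $i\in I$ for which $\{e_\alpha(i):\alpha\in Y\}$ is cofinal in $\kappa$.
\end{lemma}

\begin{proof}
We use induction on $\lambda$. If $\lambda=\kappa$, let $I$ have one element and let $e_\alpha$ take the value $\alpha$.

Suppose $\lambda>\kappa$. For each ordinal $\beta$ with $\kappa\le\beta<\lambda$, the induction hypothesis for $|\beta|$ gives a set $I_\beta$ and functions $\la e^\beta_\alpha:\alpha<\beta\ra$ which work for subsets of $\beta$. Let $I$ be the disjoint union of the $I_\beta$ and one more point $*$. On $I_\beta$, let $e_\alpha$ be $e_\alpha^\beta$ if $\alpha<\beta$, and $0$ otherwise. If $\cf(\lambda)=\kappa$, fix an increasing sequence $\la\lambda_\xi:\xi<\kappa\ra$ cofinal in $\lambda$, and let $e_\alpha(*)$ be the least $\xi$ with $\alpha<\lambda_\xi$. If $\cf(\lambda)\neq\kappa$, let $e_\alpha(*):=0$.

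Let $Y\subseteq\lambda$ have size $\kappa$. If $|Y\cap\beta|=\kappa$ for some $\beta<\lambda$, then some $i\in I_\beta$ works. Otherwise $Y$ is cofinal in $\lambda$ and has order type $\kappa$. In that case $\cf(\lambda)=\kappa$, and $i=*$ works.
\end{proof}

Say that a function $H$ \emph{captures} a function $F$ with the same domain iff $F(a)\in H(a)$ for all $a$.

\begin{lemma}\label{slalom}
There is a family of at most $\cof({}^\lambda\kappa)$ functions $H:\lambda\to[\lambda]^{<\kappa}$ such that each $F:\lambda\to\lambda$ is captured by one of them.
\end{lemma}

\begin{proof}
Let $I$ and $e_\alpha$ be as above. For $g:\lambda\times I\to\kappa$, put
$$H_g(a):=\{\alpha<\lambda:(\forall i\in I)\ e_\alpha(i)\le g(a,i)\}.$$
This set has size less than $\kappa$ by Lemma~\ref{unbounded}. If $g$ dominates the function $(a,i)\mapsto e_{F(a)}(i)$, then $H_g$ captures $F$. Now let $g$ range over a dominating family.
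\end{proof}

The next proposition answers \cite[Question 14]{Brendle}. Brendle works modulo small sets, but this gives the same dominating numbers; see \cite[Section 4]{Brendle}.

\begin{proposition}
If $\kappa<\mu\le\lambda$ and $\mu$ is regular, then $\cof({}^\lambda\mu)\le\cof({}^\lambda\kappa)$.
\end{proposition}

\begin{proof}
The functions $a\mapsto\sup(H(a)\cap\mu)$, for $H$ in the family of Lemma~\ref{slalom}, are cofinal in ${}^\lambda\mu$.
\end{proof}

\section{The Baire Space of Weight $\lambda$}

In this section $\kappa=\omega$. We abbreviate
$$p:=\cof(\nwd({}^\omega\omega)^\lambda).$$

\begin{lemma}\label{lower}
$\max\{\cof(\M),\cof({}^\lambda\omega)\}\le p\le\cof(\nwd({}^\omega\lambda))$.
\end{lemma}

\begin{proof}
We have $p\ge\cof(\nwd({}^\omega\omega))=\cof(\M)$. The argument with the sets $E_\xi$ in Lemma~\ref{easy}, carried out in ${}^\omega\omega$, shows that $p\ge\cof({}^\lambda\omega)$.

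For the last inequality, note that ${}^\omega\lambda$ is homeomorphic to $Z:=\lambda\times{}^\omega\lambda\times{}^\omega\omega$, where $\lambda$ is discrete. For a closed nowhere dense $F\subseteq Z$ and $a<\lambda$, the set
$$F_a:=\{y\in{}^\omega\omega:\{a\}\times{}^\omega\lambda\times\{y\}\subseteq F\}$$
is closed and has empty interior. Given nowhere dense sets $B_a\subseteq{}^\omega\omega$ for $a<\lambda$, the set $\bigcup_a(\{a\}\times{}^\omega\lambda\times B_a)$ is nowhere dense in $Z$. If $F$ contains it, then $B_a\subseteq F_a$ for all $a$. So $F\mapsto\la F_a:a<\lambda\ra$ sends cofinal families to cofinal families.
\end{proof}

For the converse we use a captured escape function to reduce to countable alphabets.

\begin{lemma}\label{upper}
$\cof(\nwd({}^\omega\lambda))\le p$.
\end{lemma}

\begin{proof}
Since $|T|=\lambda$, Lemmas~\ref{slalom} and~\ref{lower} give a family $\mathcal H$ of at most $p$ functions from $T$ to $[T]^{<\omega}$ such that each $h:T\to T$ is captured by a member of $\mathcal H$.

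Fix $H\in\mathcal H$. For each $u\in T$, choose a countably infinite $L_u\subseteq\lambda$ which contains the letters of $u$ and satisfies $H(s)\subseteq{}^{<\omega}L_u$ for all $s\in{}^{<\omega}L_u$. The product $\prod_{u\in T}\nwd({}^\omega L_u)$ has a cofinal subset of size $p$. For each member $\la F_u:u\in T\ra$ of this subset, choose a function $k$ such that for all $u$,
$$k(u)\in{}^{<\omega}L_u\quad\text{and}\quad[u\cat k(u)]\cap F_u=\emptyset.$$
As $H$ varies, we obtain at most $p$ functions $k$. We show that every nowhere dense set $N$ has one of them as an escape function.

Let $h$ be an escape function for $N$ whose values are nonempty words, and let $H\in\mathcal H$ capture $h$. Then $h$ maps ${}^{<\omega}L_u$ into itself, so $N_h\cap{}^\omega L_u$ is nowhere dense in ${}^\omega L_u$. Take $\la F_u:u\in T\ra$ in our cofinal set with $N_h\cap{}^\omega L_u\subseteq F_u$ for all $u$, and let $k$ be the corresponding function.

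Fix $u$. Suppose $t\in{}^{<\omega}L_u$ has no initial segment of the form $s\cat h(s)$. Then the same is true of $t\cat\la b\ra$ for all but finitely many $b\in L_u$, because $s\cat h(s)=t\cat\la b\ra$ implies $s\sqsubseteq t$. Hence $t$ extends to a point of $N_h\cap{}^\omega L_u$. The word $u\cat k(u)$ extends to no such point, so it has an initial segment $s\cat h(s)$. Therefore $[u\cat k(u)]\cap N=\emptyset$.
\end{proof}

\begin{theorem*}[B]
Let $\lambda$ be an infinite cardinal.
\begin{itemize}
\item[1)] $\cof(\M({}^\omega\lambda))=\cof(\nwd({}^\omega\omega)^\lambda)$.
\item[2)] If $\cof(\M)<\lambda^{+\omega}$, then this cardinal is $\max\{\cof(\M),\cof({}^\lambda\omega)\}$.
\end{itemize}
\end{theorem*}

\begin{proof}
Item 1) follows from Theorem (A) and the last two lemmas.

For 2), one inequality is in Lemma~\ref{lower}. For the other, let $\mathcal F$ be cofinal in $\nwd({}^\omega\omega)$ and of size $\cof(\M)$. By Fact~\ref{cardinals}, $[\mathcal F]^{\le\lambda}$ has a cofinal subset of size at most $\cof(\M)$. Apply Lemma~\ref{slalom} to each of its members. We get at most $\cof(\M)\cdot\cof({}^\lambda\omega)$ functions $H:\lambda\to[\mathcal F]^{<\omega}$ such that each function from $\lambda$ to $\mathcal F$ is captured by one of them. The sequences $\la\bigcup H(a):a<\lambda\ra$ are then cofinal in $\nwd({}^\omega\omega)^\lambda$.
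\end{proof}

Suppose $\lambda$ is uncountable and $X$ is a completely metrizable space all of whose nonempty open subsets have weight $\lambda$. Then $X$ has a comeager subset homeomorphic to ${}^\omega\lambda$ \cite[Lemma 2.1]{Brian}. So Theorem (B) also computes $\cof(\M(X))$.

\section{The Case $2^{<\kappa}>\kappa$}

In this section $\kappa$ is uncountable. It is known that $\cof({}^\lambda\kappa)=2^\lambda$ when $\lambda^\kappa=\lambda$; see \cite{Hathaway2}. We cannot assume this, because $2^\kappa$ may be much larger than $2^{<\kappa}$.

We will use a function measuring where two sequences first differ, as in \cite[Lemma 3.1]{Hathaway}. The Suslin algebra example in that paper shows that for $\kappa=\omega_1$, a model may dominate every function into $\kappa$ and still omit subsets of $\kappa$. So we do not try to decode a given set. We choose a long sequence which the model cannot predict from its initial segments (compare \cite{HT}), and we use domination to narrow the possibilities too many times.

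In the next three lemmas we assume that
$$2^{<\kappa}\le\lambda,\qquad\kappa^{++}\le\lambda,\qquad\cof([d]^{\le\lambda})\le d,$$
where $d:=\cof({}^\lambda\kappa)$. Fix a sufficiently large regular cardinal $\chi$.

\begin{lemma}\label{model}
There is an $M\prec H(\chi)$ of size $d$, with $d+1\subseteq M$, such that if $I\in M$ has size at most $\lambda$, then each $F:I\to M$ is captured by some $H\in M$ whose values have size less than $\kappa$.
\end{lemma}

\begin{proof}
Let $M$ be the union of an increasing chain $\la M_i:i<\lambda^+\ra$ of elementary submodels of size $d$, where $d+1\subseteq M_0$ and $M_{i+1}$ includes a cofinal subset of $[M_i]^{\le\lambda}$. Since $d>\lambda$, we have $|M|=d$. Every element of $M$ of size at most $d$ is a subset of $M$. In particular, $M$ includes a family as in Lemma~\ref{slalom}.

The range of $F$ lies in some $M_i$, and hence in some $W\in M$ of size at most $\lambda$. Now transfer the family of Lemma~\ref{slalom} using injections of $I$ and $W$ into $\lambda$ which belong to $M$.
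\end{proof}

Fix such an $M$. If $I$ is as in the lemma and $f:I\to\kappa$, then $f$ is dominated by a function in $M$, namely $a\mapsto\sup(H(a)\cap\kappa)$ where $H$ captures $f$.

\begin{lemma}\label{predict}
$2^\kappa\le d$.
\end{lemma}

\begin{proof}
Suppose $2^\kappa>d$, and let $\theta:=\kappa^{++}$. By recursion choose $A(\alpha)\in{}^\kappa2$, for $\alpha<\theta$, so that
\begin{equation}\label{new}
A(\alpha)\ne y(A\re\alpha)\quad\text{for every function } y\in M \text{ defined at } A\re\alpha.
\end{equation}
Since ${}^{<\kappa}2\subseteq M$, Lemma~\ref{model} applies to the function $(\alpha,\xi)\mapsto A(\alpha)\re\xi$ on $\theta\times\kappa$. So $M$ contains a sequence $\la S_\alpha:\alpha<\theta\ra$ such that $|S_\alpha|\le\kappa$ and every proper initial segment of $A(\alpha)$ is in $S_\alpha$.

A \emph{rule} is a function $\psi$ on ${}^{<\theta}({}^\kappa2)$ such that $\psi(t)\subseteq S_{|t|}$ for all $t$. Given a sequence $t$ of elements of ${}^\kappa2$ of length at most $\theta$, say that $\psi$ \emph{accepts} $t$ iff
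$$(\forall\beta<|t|)(\forall\xi<\kappa)\quad t(\beta)\re\xi\in\psi(t\re\beta).$$
Call $\psi$ \emph{good} iff it is a rule in $M$ which accepts $A$. For example, $t\mapsto S_{|t|}$ is good.

\smallskip
\emph{Claim 1. If $\psi$ is good, then there is a good $\psi'$ with $\psi'(A\re\alpha)\subsetneq\psi(A\re\alpha)$ for all $\alpha<\theta$.}

By elementarity, $M$ contains a function $y:{}^{<\theta}({}^\kappa2)\to{}^\kappa2$ such that all proper initial segments of $y(t)$ lie in $\psi(t)$, whenever such a choice of $y(t)$ is possible. It is possible for $t=A\re\alpha$, as $A(\alpha)$ shows. By (\ref{new}), there is a least $f(\alpha)<\kappa$ such that
$$y(A\re\alpha)\re f(\alpha)\ne A(\alpha)\re f(\alpha).$$
Take $g:\theta\to\kappa$ in $M$ with $f\le g$, and put
$$\psi'(t):=\psi(t)\setminus\{y(t)\re g(|t|)\}.$$
For $t=A\re\alpha$, the sequence removed belongs to $\psi(t)$ and is not an initial segment of $A(\alpha)$. This proves the claim.

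\smallskip
\emph{Claim 2. If $\Psi$ is a set of at most $\kappa$ good rules, then there are a good $\psi^*$ and a $\gamma<\theta$ such that $\psi^*(A\re\alpha)\subseteq\psi(A\re\alpha)$ for all $\psi\in\Psi$ and $\gamma\le\alpha<\theta$.}

Applying Lemma~\ref{model} to an enumeration of $\Psi$, we find a set $Z\in M$ of rules with $\Psi\subseteq Z$ and $|Z|\le\kappa$. Each member of $Z$ which is not good fails to accept some proper initial segment of $A$. So there is a $\gamma<\theta$ such that for $\alpha\ge\gamma$, the members of $Z$ which accept $A\re\alpha$ are exactly the good ones. Let $\psi^*(t):=S_{|t|}$ when $|t|<\gamma$. When $|t|\ge\gamma$, let
$$\psi^*(t):=\{r\in S_{|t|}: r\in\psi(t)\text{ for every }\psi\in Z\text{ which accepts }t\}.$$
The parameters in this definition lie in $M$, so $\psi^*\in M$. The choice of $\gamma$ shows that $\psi^*$ is good and has the required property.

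\smallskip
For each $i<\kappa^+$ in turn, apply Claim 2 to $\{\psi_j:j<i\}$ and then apply Claim 1. We obtain good rules $\psi_i$ and ordinals $\gamma_i<\theta$ such that
$$\psi_i(A\re\alpha)\subsetneq\psi_j(A\re\alpha)\quad\text{whenever } j<i \text{ and } \gamma_i\le\alpha<\theta.$$
Choose $\alpha<\theta$ above every $\gamma_i$. Then $\la\psi_i(A\re\alpha):i<\kappa^+\ra$ is a strictly decreasing sequence of subsets of $S_\alpha$. This contradicts $|S_\alpha|\le\kappa$.
\end{proof}

What remains is a count of the branches of narrow trees, of the kind used by Jech and Prikry \cite{JP}.

\begin{lemma}\label{count}
$d=2^\lambda$.
\end{lemma}

\begin{proof}
We show by induction that $2^\rho\le d$ for all cardinals $\rho$ with $\kappa\le\rho\le\lambda$. Lemma~\ref{predict} is the base case. Let $\rho>\kappa$. By the induction hypothesis, ${}^{<\rho}2$ has size at most $d$, so it is a subset of $M$. Hence for each $B\in{}^\rho2$ there is an $H\in M$, with values of size less than $\kappa$, such that $B\re\beta\in H(\beta)$ for all $\beta<\rho$.

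We count the $B$ which go with one $H$. If $\cf(\rho)\le\kappa$, there are at most $\kappa^\kappa\le d$ of them. If $\cf(\rho)>\kappa$, there are fewer than $\kappa$, because $\kappa$ distinct elements of ${}^\rho2$ have distinct restrictions to some $\beta<\rho$. Since $|M|=d$, we get $2^\rho\le d$.
\end{proof}

We now drop the standing assumptions of the three lemmas.

\begin{theorem*}[C]
Let $\kappa$ be uncountable and suppose $\lambda=2^{<\kappa}\ge\kappa^{++}$. If $2^\lambda<\lambda^{+\omega}$, or if there is no inner model with a measurable cardinal, then $\cof(\M({}^\kappa2))=2^\lambda$.
\end{theorem*}

\begin{proof}
We first check that ${}^\kappa2$ is homeomorphic to ${}^\kappa\lambda$. Since $2^{<\kappa}>\kappa$, there are a $\rho<\kappa$ and a surjection $e:{}^\rho2\to\kappa$. The set
$$\Sigma:=\{s\cat t:s\in{}^\rho2,\ t\in{}^{e(s)}2\}$$
has size $\lambda$, and each element of ${}^\kappa2$ has exactly one initial segment in $\Sigma$. So concatenation is a homeomorphism from ${}^\kappa\Sigma$ onto ${}^\kappa2$.

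Let $d:=\cof({}^\lambda\kappa)$. As $\kappa$ is regular, $\lambda^{<\kappa}=\lambda$. Theorem (A), Lemma~\ref{easy} and Fact~\ref{escape} give
$$d\le\cof(\M({}^\kappa2))\le2^\lambda.$$
By Lemma~\ref{count}, it suffices to show $\cof([d]^{\le\lambda})\le d$. If $2^\lambda<\lambda^{+\omega}$, this is Fact~\ref{cardinals}.

Suppose there is no inner model with a measurable cardinal. By \cite{DJ}, the core model $K$ satisfies GCH, and every uncountable set of ordinals is contained in a set in $K$ of the same size. Since $\cf(d)>\lambda$, each member of $[d]^{\le\lambda}$ is bounded by some $\alpha<d$. It is therefore contained in a subset of $\alpha$ which lies in $K$ and has size at most $\lambda$. For each $\alpha<d$ there are at most $|\alpha|^+\le d$ such sets, so $\cof([d]^{\le\lambda})\le d$.
\end{proof}

\section{Sums of Polish Spaces}

The proof of Lemma~\ref{key} needs $\lambda$ letters at every node. In a space with many separable open subsets, the two cofinalities can differ.

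\begin{counterexample}
Let $X:=\omega_1\times{}^\omega\omega$, with $\omega_1$ discrete. It is consistent with ZFC that $\cof(\M(X))<\cof(\nwd(X))$.
\end{counterexample}

\begin{proof}
Begin with a model of CH and $2^{\omega_1}=\omega_3$. By \cite{EK}, there is a family $\mathcal E$ of $\omega_3$ functions from $\omega_1$ to $\omega$ such that any countably many of them take any prescribed values at some common point. Force with a finite support iteration of Hechler forcing of length $\omega_2$. In the extension, the additivity and the cofinality of $\M$ are both $\omega_2$ (see \cite{Blass}). So $\M$ has a cofinal chain of length $\omega_2$. Since $\M(X)$ is isomorphic to $\M^{\omega_1}$, we get $\cof(\M(X))=\omega_2$.

The iteration is c.c.c., so every countably infinite subset of $\mathcal E$ in the extension is contained in one from the ground model. Its members therefore take pairwise distinct values at some point. Thus no function dominates infinitely many members of $\mathcal E$, and $\cof({}^{\omega_1}\omega)\ge\omega_3$. Since $\nwd(X)$ is isomorphic to $\nwd({}^\omega\omega)^{\omega_1}$, Lemma~\ref{lower} gives $\cof(\nwd(X))\ge\omega_3$.
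\end{proof}

By Theorem (C), a model witnessing the consistency that Brendle asks about must either have an inner model with a measurable cardinal or satisfy $2^{<\kappa}=\kappa^+$. We have not excluded either possibility. The simplest remaining case is the following.

\begin{question}
Is it consistent that $2^\omega=\omega_2$ and $\cof(\M({}^{\omega_1}2))<2^{\omega_2}$?
\end{question}

\end{document}
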